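\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem*{Thm*}{Theorem}
\theoremstyle{definition}
\newtheorem*{Rmk*}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RP}{\R\mathrm{P}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\HF}{\mathrm{HF}}
\newcommand{\CF}{\mathrm{CF}}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title[The Floer homology of Polterovich's torus]{A short computation of the Floer homology of Polterovich's torus in $T^*S^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The unit speed geodesics through a point of the round 2-sphere sweep out a Lagrangian torus in $T^*S^2$. Albers and Frauenfelder
proved that its mod 2 Floer homology equals its singular homology. We give a simpler proof. A reflection of the sphere fixes no
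relative homology class of Maslov index 2, and this makes the Floer differential cancel class against class. Neither equivariant
transversality nor an enumeration of holomorphic disks is needed.
\end{abstract}
\maketitle

Write $M=T^*S^2=\{(q,p)\in\R^3\times\R^3\mid |q|=1,\ q\cdot p=0\}$, with $\lambda=p\cdot dq$ and $\omega=d\lambda$. Let $N=(0,0,1)$ and
$v_\theta=(\cos\theta,\sin\theta,0)$. Polterovich's torus $L\subset M$ is the image of the embedding
\[
\phi(r,\theta)=(N\cos r+v_\theta\sin r,\;-N\sin r+v_\theta\cos r),\qquad r,\theta\in\R/2\pi\Z .
\]
It is Lagrangian because $\phi^*\lambda=dr$. Changing the signs of $q_2$ and $p_2$ is a symplectic involution $I$ of $M$, and
$I\phi(r,\theta)=\phi(r,-\theta)$.

We first describe how $I$ acts on the integral homology group $\HH_2(M,L)$. The torus lies in the unit cotangent bundle $\RP^3$,
and $\HH_2(\RP^3)=0$. Hence the sequence
\[
0\longrightarrow\HH_2(M)\longrightarrow\HH_2(M,L)\longrightarrow\HH_1(L)\longrightarrow0
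\]
is exact. Let $F$ be the unit disk in $T_N^*S^2$. The loop $\gamma=\phi(\cdot,0)$ is a section of $T^*S^2$ over the great circle
$\{q_2=0\}$. Extend it to a section $D$ over the hemisphere $\{q_2\geq0\}$, oriented so that $\partial D=\gamma$. The boundaries of
$D$ and $F$ form a basis of $\HH_1(L)$. The cycle $D-ID$ is a section over the whole sphere, so it generates $\HH_2(M)$.
Therefore $D,\,ID,\,F$ is a basis of $\HH_2(M,L)$. The involution exchanges the first two elements and sends $F$ to $-F$.

The area $\omega$ and the Maslov index $\mu$ are $I$-invariant, so they vanish on $F$ and agree on $D$ and $ID$. We have
$\omega(D)=\int_\gamma\lambda=2\pi$. The number $\mu(D)$ is the Maslov index of $TL$ along $\gamma$ relative to the vertical distribution.
Along $\gamma$ the bundle $TM$ is the symplectic sum of the two eigenbundles of $dI$. The $(+1)$-eigenbundle contains $\partial_r\phi$,
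which is never vertical. The $(-1)$-eigenbundle is the $(p_2,q_2)$-plane, in which $\partial_\theta\phi=(\cos r,\sin r)$ makes one full
positive turn. Thus $\mu(D)=2$, and
\begin{equation}\label{eq:monotone}
\mu(kD+l\,ID+mF)=2(k+l),\qquad \omega=\pi\mu .
\end{equation}
So $L$ is monotone with minimal Maslov number 2. As $M$ is exact and convex, the Floer homology $\HF(L,L)$ with coefficients in
$\Z/2\Z$ is defined, and it vanishes if a Hamiltonian diffeomorphism displaces $L$, see \cite{Oh93}.

A class fixed by $I$ has $k=l$, so its Maslov index is divisible by 4. This gives the fact on which the proof rests:
\begin{equation}\label{eq:free}
IA\neq A\quad\text{for every }A\in\HH_2(M,L)\text{ with }\mu(A)=2 .
\end{equation}

\begin{Thm*}[Albers--Frauenfelder \cite{AF}]
With both sides graded modulo 2,
\[
\HF_k(L,L)\cong\HH_k(L;\Z/2\Z),\qquad k\in\Z/2\Z .
\]
Consequently no Hamiltonian diffeomorphism of $T^*S^2$ displaces $L$.
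\end{Thm*}

\begin{Rmk*}\leavevmode
\begin{enumerate}
\item The involution $I$ and the Morse function below are taken from \cite{AF}, where $I$ pairs off individual Floer strips. That
requires an almost complex structure which is both invariant and regular. It is obtained there from the equivariant transversality
theorem of Khovanov and Seidel \cite{KS}, a study of the strips in the fixed locus, and an invariant Weinstein neighborhood with an
invariant Morse--Smale metric. By \eqref{eq:free} we can pair off homology classes instead, and all these steps disappear. In their
place we use only the continuation map, which is already part of the construction of Floer homology.
\item Lekili and Maydanskiy \cite{LM} prove the theorem by counting holomorphic sections of a Lefschetz fibration and applying a
criterion of Biran and Cornea \cite{BC07}. Fukaya, Oh, Ohta and Ono \cite{FOOO} obtain the non-displaceability from a toric
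degeneration of $S^2\times S^2$. Both arguments compute numbers of holomorphic disks, which we do not need to know.
\item The idea of letting a symmetry cancel homology classes rather than curves is due to Smith \cite{Smi}. Extending
\cite[Section 5.8]{BC07}, he uses the pearl complex to construct an action of symplectomorphisms on Oh's spectral sequence over the
group ring of disk classes. Equation \eqref{eq:pair} below is an instance of this principle. The contribution of this note is the
observation \eqref{eq:free}, which makes the principle effective for $L$, and a direct proof of \eqref{eq:pair} on the Floer complex.
\end{enumerate}
\end{Rmk*}

\begin{proof}[Proof of the theorem]
The Morse function $f=1+\frac12(\cos r+\cos\theta)$ on $L$ has four critical points. Each is fixed by $I$, and its Morse index equals
its critical value. Extend $f$ to a compactly supported function on $M$ which is still critical at these points, average it over $I$,
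and multiply by a small $\varepsilon>0$. Call the result $H$, and define $X_H$ by $\omega(\cdot,X_H)=dH$. In a Weinstein neighborhood
$U$ of $L$, the time-one flow of $X_H$ takes $L$ to the graph of a 1-form $\pm\varepsilon\,df+O(\varepsilon^2)$, with the error measured
in $C^1$. So the four critical points are the only time-one chords from $L$ to $L$, and they are non-degenerate. The $\Z/2\Z$-vector
space $\CF$ which they span, graded by the Morse index, is isomorphic to $\HH_*(L;\Z/2\Z)$. It therefore suffices to show that the
Floer differential on $\CF$ is zero.

Let $J=(J_t)$ be a family of compatible almost complex structures. Outside a compact set we always take the structure given by the
round metric, which is convex and preserved by $I$. A strip is a map $u:\R\times[0,1]\to M$ with
\begin{equation}\tag{$\star$}
\partial_su+J_t(u)\big(\partial_tu-X_H(u)\big)=0,\qquad u(\R\times\{0,1\})\subset L,
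\end{equation}
which converges to chords $x_\pm$ as $s\to\pm\infty$. The chords are constant, so $u$ represents a class $A\in\HH_2(M,L)$.
By \eqref{eq:monotone} and the choice of $f$, the usual formulas for the Fredholm index and the energy read
\begin{equation}\label{eq:index}
\ind u=\mu(A)+f(x_-)-f(x_+),\qquad \int|\partial_su|^2=\pi\mu(A)+\varepsilon\big(f(x_-)-f(x_+)\big).
\end{equation}
They also hold when $J$ depends on $s$. For regular $J$ the Floer differential is a finite sum $\partial^J=\sum_A\partial^J_A$, where
$\partial^J_A:\CF\to\CF$ counts, modulo 2 and up to translation, the strips of index 1 in the class $A$. We use two standard facts,
neither of which is special to our torus.

\begin{enumerate}
\item[(a)] \emph{Local Floer homology} (\cite{Flo}, \cite[Sections 3--4]{Oh96}). There is $c>0$ such that for all small
$\varepsilon$ one can choose a regular $J$ for which every strip of energy less than $c$ stays in $U$. Counting only the strips in
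$U$ gives a differential on $\CF$ with homology $\HH_*(L;\Z/2\Z)$.
\item[(b)] \emph{Continuation} (\cite{Oh93}). Let $J$ and $J'$ be regular. In $(\star)$ replace $J$ by a generic $s$-dependent family,
equal to $J$ for $s\ll0$ and to $J'$ for $s\gg0$. Let $\Phi_B:\CF\to\CF$ count the solutions of index 0 in the class $B$. Then for every $A$
\begin{equation}\label{eq:chain}
\sum_B\Phi_B\,\partial^J_{A-B}=\sum_B\partial^{J'}_{A-B}\,\Phi_B .
\end{equation}
\end{enumerate}
Equation \eqref{eq:chain} is the chain map identity before summing over $A$: it counts the ends of the space of solutions of index 1
in the class $A$. No disk bubbles off, since that would leave a solution of negative index. Constant solutions are regular for every
family, since their linearized operator has index 0 and is injective by the linear version of the energy formula.

Fix $\varepsilon<c/2$ and $J$ as in (a). We claim that
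\begin{equation}\label{eq:two}
\partial^J_A=0\quad\text{unless }\mu(A)=2 .
\end{equation}
Since $\mu$ is even and $0\leq f\leq2$, a strip of index 1 has $\mu(A)\in\{0,2\}$ by \eqref{eq:index}. If $\mu(A)=0$, its energy is at
most $2\varepsilon$, so it stays in $U$. Every strip in $U$ has class $0$, because $U$ deformation retracts onto $L$. Hence the only
term with $\mu(A)=0$ is $\partial^J_0$, and this is the differential in (a). Its homology has dimension $4=\dim\CF$, so it vanishes.
This proves \eqref{eq:two}.

Now put $J'=I_*J$. The involution preserves $L$ and $H$ and fixes every chord. So $J'$ is regular, and the bijection
$u\mapsto I\circ u$ between the strips for $J$ and those for $J'$ gives
\[
\partial^{J'}_A=\partial^J_{IA}.
\]
In particular \eqref{eq:two} holds for $J'$ too. Thus, when $\mu(A)=2$, only classes $B$ with $\mu(B)=0$ contribute to either side of
\eqref{eq:chain}. By \eqref{eq:index}, a solution of index 0 in such a class has $f(x_-)=f(x_+)$. It then has zero energy and is
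constant. Hence $\Phi_0$ is the identity, and $\Phi_B=0$ for all other $B$ with $\mu(B)=0$. Equation \eqref{eq:chain} becomes
$\partial^J_A=\partial^{J'}_A$, that is,
\begin{equation}\label{eq:pair}
\partial^J_A=\partial^J_{IA}\quad\text{whenever }\mu(A)=2 .
\end{equation}
By \eqref{eq:free} the classes of Maslov index 2 fall into two-element sets $\{A,IA\}$. Summing over these sets, we obtain from
\eqref{eq:two} and \eqref{eq:pair}
\[
\partial^J=\sum_{\{A,IA\}}\big(\partial^J_A+\partial^J_{IA}\big)=0 .\qedhere
\]
\end{proof}

\begin{Rmk*}\leavevmode
\begin{enumerate}
\item Fact \eqref{eq:free} also replaces the disk count in \cite{LM}. For $\mu(A)=2$ let $n_A$ be the number modulo 2 of holomorphic
disks in the class $A$ whose boundary passes through a generic point of $L$. By \cite[Proposition 6.1.4]{BC07}, the conclusion of the
theorem holds for a monotone torus if $\sum_An_A\,\partial A=0$ in $\HH_1(L;\Z/2\Z)$. The numbers $n_A$ do not depend on the generic
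almost complex structure, so $n_{IA}=n_A$, see \cite[Section 2.1]{ASW}. Since $I$ acts trivially on $\HH_1(L;\Z/2\Z)$, the sum
cancels in pairs by \eqref{eq:free}.
\item The action of $I$ on $L$ alone would not suffice. Let $\Gamma$ be a circle in the open right half-plane. The Chekanov torus
$\{(ze^{i\theta},ze^{-i\theta})\mid z\in\Gamma,\ \theta\in\R\}\subset\CC^2$ is monotone and displaceable, and exchanging the two coordinates
again acts by $\theta\mapsto-\theta$. Equations \eqref{eq:two} and \eqref{eq:pair} hold for it by the same argument. What fails is
\eqref{eq:free}: the diagonal disk bounded by $\Gamma$ is fixed and has Maslov index 2.
\item For $n\geq3$ the geodesics through a point of $S^n$ give a monotone Lagrangian $S^1\times S^{n-1}$ in $T^*S^n$, which is also
discussed in \cite{AF}. Here no symmetry is needed. There are now $n-1$ normal planes along $\gamma$, so the minimal Maslov number is
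$N_L=2n-2$. By \cite[Theorem 1.2.2]{BC09}, Floer homology and singular homology agree whenever the mod 2 cohomology ring is generated
in degrees less than $N_L-1$. This applies because $n-1<2n-3$.
\end{enumerate}
\end{Rmk*}

\end{document}
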